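# The $Sl(2;\mathbb Z)$-covariant Superstring and the IIB Field Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the manifestly $Sl(2;\mathbb Z)$-covariant superstring is $\kappa$-symmetric only if its background solves the standard, rather than the generalized, equations of IIB supergravity, and that the same holds for each IIB D-$p$-brane with $1\le p\le 9$. No explicit form is assumed for the $\kappa$-symmetry projector, nor any spinor structure for the fermionic coordinates.

## 1. Introduction

The superspace constraints of D=10 IIB supergravity [1,2] have long been known to suffice for $\kappa$-symmetry of the Green–Schwarz (GS) superstring [3]. For thirty years they were taken to be necessary too, as the corresponding constraints are for the D=11 supermembrane [4]. Tseytlin and Wulff [5] showed that this is false. The GS string requires only the 'generalized' supergravity equations, whose bosonic part had been found in [6]. These involve a Killing vector $K^a$, and reduce to the IIB equations when it vanishes. The mismatch arises because the GS action contains no dilaton, so nothing forces the dilatino to be the spinor derivative of a scalar. The same backgrounds show that the dimension-zero torsion constraint does not by itself put the theory on shell, as had been argued in [7]; see also [8].

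This leaves a gap in the theory of $(p,q)$ strings [9]. Cederwall and Townsend [10], building on [11], gave one manifestly $Sl(2;\mathbb Z)$-covariant action for all these strings and proved its $\kappa$-symmetry in on-shell backgrounds. They also asserted the converse, but on the strength of [3], and that argument does not survive [5]. They noted as well that the converse was unproved for the D-3-brane. Sufficiency is known for all IIB D-branes [12,13,14], also in $Sl(2;\mathbb R)$-covariant form [15], but we know of no proof of necessity for any of them.

Here we close both gaps. Subject to a non-degeneracy condition stated below, we show that:

(*i*) The covariant superstring is $\kappa$-symmetric if and only if its background is an on-shell background of standard IIB supergravity. It is enough to demand the symmetry in three pairwise non-proportional charge sectors, and three cannot be replaced by two.

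(*ii*) For each of $p=1,3,5,7,9$ separately, the D-$p$-brane is $\kappa$-symmetric if and only if all the fields to which it couples are those of such a background.

Our notion of $\kappa$-symmetry is weaker than that of [5], where the fermionic coordinates are taken to be two chiral spinors and the projector is taken to be the usual one. We allow any even number of fermionic coordinates, with no Lorentz transformation properties, and ask only that half of them be removable by a gauge symmetry. The gamma matrices, the number 32, the chirality and the usual projector all come out as consequences.

We first define $\kappa$-symmetry and reduce the variations of the covariant string and the D-string to that of a GS string. We then derive the constraints of dimension $-1/2$ and $0$ in covariant form, and show that they imply the field equations. The higher D-branes are treated by collapsing them to strings. We end with some consequences for generalized backgrounds.

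## 2. The Actions

Consider a superspace with coordinates $Z^M$, of which ten are bosonic and an even number $N>0$ are fermionic, and with frame 1-forms $E^A=(E^a,E^\alpha)$. For the moment $\alpha=1,\dots,N$ is just a label. All our statements are local, and our conventions for superforms are those of [5]. The induced metric is $g_{ij}=E_i{}^aE_j{}^b\eta_{ab}$, with determinant $g$. We write $[\omega]$ for the density defined by the top-degree part of a worldvolume form $\omega$.

The action of [10] is

$$
S=\tfrac12\int d^2\sigma\,\lambda\Upsilon\,,\qquad \Upsilon=g+M^{rs}\Phi_r\Phi_s\,,\qquad \Phi_r=[dA_r-B_r]\,, \tag{2.1}
$$

where $r=1,2$. The matrix $M^{rs}$, which is ${\rm Re}(\mathcal U^r\bar{\mathcal U}^s)$ in the notation of [10], is positive with unit determinant. We parametrize its inverse $M_{rs}$, and the 2-forms, by

$$
q^rM_{rs}q^s=e^{\phi}|q^1+q^2\tau|^2\,,\qquad \tau=C_0+ie^{-\phi}\,,\qquad B_r=(B,C_2)\,, \tag{2.2}
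$$

and set $H_r=dB_r$ and $H=dB$. The action (2.1) is written in the Einstein frame. The string frame is reached by $E^a\to e^{\phi/4}E^a$, and in that frame the D-$p$-brane Lagrangian is

$$
\mathcal L_p=-e^{-\phi}\sqrt{-\det(g_{ij}+\mathcal F_{ij})}+[Ce^{\mathcal F}]\,,\qquad \mathcal F=dA-B\,. \tag{2.3}
$$

Here $C=C_0+C_2+\dots+C_{p+1}$, with field strengths $G=dC-HC$. We shall also need the GS Lagrangian for a positive tension superfield $t$ and a 2-form $b$:

$$
\mathcal L=-t\sqrt{-g}+[b]\,,\qquad \Omega=db\,. \tag{2.4}
$$

The 'string of charge $q^r$' has $b=q^rB_r$, with $t^2=q^rM_{rs}q^s$ in the Einstein frame, or $t=|q^1+q^2\tau|$ in the string frame.

All these background superfields are arbitrary, apart from one condition. For a vector $k$, define real symmetric matrices $\mathsf T(k)=k_a\mathsf T^a$ and $\mathsf H(k)$ by

$$
T_{\alpha\beta}{}^ak_a=-i\,\mathsf T(k)_{\alpha\beta}\,,\qquad k^a\Omega_{a\alpha\beta}=-i\,\mathsf H(k)_{\alpha\beta}\,. \tag{2.5}
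$$

This component of the torsion is read off from $dE^a$ and needs no connection. We assume that the background is *non-degenerate*, meaning that $\mathsf T(k)$ is invertible for some $k$. Such a condition is needed to exclude, for example, actions in which the fermionic coordinates do not appear at all.

As usual, a $\kappa$-transformation has the form

$$
\delta Z^M=\zeta^\alpha E_\alpha{}^M\,,\qquad \delta A_r=i_\zeta B_r\,,\qquad \delta A=i_\zeta B\,. \tag{2.6}
$$

Thus $\delta\Phi_r=-[i_\zeta H_r]$ and $\delta\mathcal F=-i_\zeta H$. Up to total derivatives, the Wess–Zumino terms in (2.3) and (2.4) vary into $[i_\zeta G\,e^{\mathcal F}]$ and $[i_\zeta\Omega]$. For (2.1) the relevant variation is $\delta\Upsilon$ on the surface $\Upsilon=0$, since anything proportional to $\Upsilon$ can be cancelled by varying $\lambda$.

We call an action *$\kappa$-symmetric* if this variation vanishes for $\zeta=\Pi\kappa$, where $\kappa$ is arbitrary and $\Pi$ is some projector of rank $N/2$. The projector may be any smooth function of $Z$, $E_i{}^a$ and the field strengths $\Phi_r$ or $\mathcal F_{ij}$. We require invariance only where the induced metric is Lorentzian and, for (2.3), the argument of the square root is positive.

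It is useful to eliminate $\Pi$ from this definition. The variation is linear in $\zeta^\alpha$ and polynomial in the anticommuting variables $E_i{}^\beta$. Collect its coefficients in a matrix $W$, with one column for each $\alpha$ and one row for each monomial in the $E_i{}^\beta$. Each row is either Grassmann even or Grassmann odd. Invariance means $W\Pi=0$, so in a basis adapted to $\Pi$ only $N/2$ columns are non-zero. Hence:

(R) Every minor of $W$ of size $N/2+1$ that involves at most one odd row vanishes.

This rank condition is all that we shall use. It is an identity in $Z$, $E_i{}^a$ and the field strengths, and it survives any limit in which $W$ is continuous, whether or not $\Pi$ has a limit.

Our linear algebra is over the commutative ring of even superfields near a point. A square matrix over this ring is invertible when its body (its numerical part) is invertible at the point. The image of a projector has a basis, and elements with positive body have square roots. If some $N/2$ even rows of $W$ contain an invertible minor, then (R) and Cramer's rule show that every other row is a linear combination of these.

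We now relate the three actions. Given a charge $q^r\neq0$, the constraint $\Upsilon=0$ is solved by $\Phi_r=-\sqrt{-g}\,M_{rs}q^s/t$. At this configuration,

$$
\begin{aligned}
\delta\Upsilon&=-2\sqrt{-g}\,\delta\sqrt{-g}+\frac{2g}{t}\,\delta t+\frac{2\sqrt{-g}}{t}\,[q^ri_\zeta H_r]\\
&=\frac{2\sqrt{-g}}{t}\Big\{-\delta\big(t\sqrt{-g}\big)+[q^ri_\zeta H_r]\Big\}\,.
\end{aligned} \tag{2.7}
$$

The expression in braces is the variation of (2.4). So if the covariant string is $\kappa$-symmetric, the strings of all charges are too.

The D-string is handled by the familiar Legendre transformation [16]. With $f=[\mathcal F]$ we have $\mathcal L_1=-e^{-\phi}\sqrt{-g-f^2}+[C_2]+C_0f$. For any real constant $q$, the function $\mathcal L_1+qf$ is stationary in $f$ at

$$
f=-\sqrt{-g}\;\frac{q+C_0}{|q+\tau|}\,, \tag{2.8}
$$

where its value is $-|q+\tau|\sqrt{-g}+[C_2]$. Since $\delta f=-[i_\zeta H]$, the variation at this configuration is

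$$
\delta\mathcal L_1=-\delta\big(|q+\tau|\sqrt{-g}\big)+[i_\zeta(qH_1+H_2)]\,. \tag{2.9}
$$

Thus (R) for the D-string implies (R) for all strings of charge $(q,1)$.

## 3. The $Sl(2;\mathbb R)$-covariant Constraints

We start with a single string (2.4) that satisfies (R). Take $E_+{}^a=u^a$ and $E_-{}^a=v^a$ to be any two non-parallel, future-directed null vectors. Then $\delta\sqrt{-g}=-\delta g_{+-}$, and

$$
\begin{aligned}
\delta\mathcal L={}&-iE_-{}^\beta\big(t\mathsf T(u)+\mathsf H(u)\big)_{\beta\alpha}\zeta^\alpha-iE_+{}^\beta\big(t\mathsf T(v)-\mathsf H(v)\big)_{\beta\alpha}\zeta^\alpha\\
&+E_+{}^\gamma E_-{}^\beta\zeta^\alpha\,\Omega_{\alpha\beta\gamma}+\dots\,,
\end{aligned} \tag{3.1}
$$

where the dots are independent of $E_\pm{}^\beta$. The first line gives the even rows of $W$. Letting $v\to u$ and taking sums and differences, we find that all minors of size greater than $N/2$ of the $2N\times N$ matrix

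$$
\begin{pmatrix}\mathsf T(u)\\ \mathsf H(u)\end{pmatrix} \tag{3.2}
$$

vanish when $u$ is null.

This already produces a Clifford algebra. The mechanism is the known relation between Clifford modules and matrix factorizations of a quadric [17], but a direct argument is short. The coefficient of $\epsilon^j$ in $\det\mathsf T(u+\epsilon k)$ is a linear combination of minors of $\mathsf T(u)$ of size $N-j$. The determinant therefore vanishes to order $N/2$ on the light cone. Likewise, its cofactors vanish there to order $N/2-1$.

A real polynomial that vanishes to order $l$ on the light cone is divisible by $(k^2)^l$. The same holds for superfield coefficients, as one sees by expanding them in a basis over the reals. Counting degrees, we conclude that $\det\mathsf T(k)=c\,(k^2)^{N/2}$, and that the cofactors are $(k^2)^{N/2-1}$ times linear functions of $k$. Non-degeneracy makes $c$ invertible. Hence there is a symmetric matrix $\tilde{\mathsf T}(k)$, linear in $k$, such that

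$$
\mathsf T(k)\tilde{\mathsf T}(k)=\tilde{\mathsf T}(k)\mathsf T(k)=k^2\,. \tag{3.3}
$$

In particular $\mathsf T(u)\tilde{\mathsf T}(v)+\mathsf T(v)\tilde{\mathsf T}(u)=2u\cdot v\neq0$. The bodies of $\mathsf T(u)$ and $\mathsf T(v)$ have rank at most $N/2$, so both have rank exactly $N/2$. By the property of (3.2) just established, the rows of $\mathsf H(u)$ are then combinations of those of $\mathsf T(u)$, whence $\mathsf H(u)\tilde{\mathsf T}(u)=0$ for null $u$. It follows that $\mathsf H(k)\tilde{\mathsf T}(k)=k^2\Sigma^{T}$ for some $k$-independent matrix $\Sigma$. Since $\mathsf H(k)$ is symmetric,

$$
\mathsf H(k)=\Sigma^{T}\mathsf T(k)=\mathsf T(k)\Sigma\,. \tag{3.4}
$$

By (3.3) this gives $\Sigma\tilde{\mathsf T}^a=\tilde{\mathsf T}^a\Sigma^T$, so $\Sigma$ commutes with every product $\tilde{\mathsf T}^a\mathsf T^b$.

These products generate a representation of the even Clifford algebra in signature $(1,9)$, which is the sum of two algebras of real $16\times16$ matrices. Using the matrix units of these algebras to build a basis, we may choose the fermionic frame to consist of Majorana–Weyl spinors $E^{\alpha I}$, where now $\alpha=1,\dots,16$ and $I=1,\dots,N/16$. The Lorentz generators are proportional to $J^{ab}=\tilde{\mathsf T}^{[a}\mathsf T^{b]}$, and (3.3) gives

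$$
\mathsf T^cJ^{ab}+(J^{ab})^T\mathsf T^c=2\eta^{ca}\mathsf T^b-2\eta^{cb}\mathsf T^a\,. \tag{3.5}
$$

So $\mathsf T^a$ is an invariant tensor. The vector occurs once in the product of two spinors of equal chirality, and not at all for opposite chiralities. Together with Schur's lemma for $\Sigma$, this yields

$$
\mathsf T^a=\gamma^a\otimes m\,,\qquad \Sigma=1\otimes\Sigma\,. \tag{3.6}
$$

Here $m$ and $\Sigma$ act on the index $I$ and do not mix chiralities, $m$ is symmetric and invertible, and $m\Sigma$ is symmetric.

Now return to $u\ne v$, and write $\gamma(u)=u_a\gamma^a$. Each spinor space is the sum of the two eight-dimensional kernels of $\gamma(u)$ and $\gamma(v)$. The even rows of $W$ are therefore equivalent to eight copies of ${\rm diag}(t+\Sigma,\,t-\Sigma)$. Add the second block row to the first, then the second block column to the first, and clear the off-diagonal blocks. The result is

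$$
{\rm diag}\Big(2t\,,\ \frac{t^2-\Sigma^2}{2t}\Big)\,. \tag{3.7}
$$

The eight copies of the first block form an invertible minor of size $N/2$, so (R) requires

$$
\Sigma^2=t^2\,. \tag{3.8}
$$

The kernel of the even rows then consists of the spinors

$$
\zeta=\zeta_++\zeta_-\,,\qquad \Sigma\zeta_\pm=\pm t\zeta_\pm\,,\qquad \gamma(u)\zeta_+=0=\gamma(v)\zeta_-\,, \tag{3.9}
$$

which is the usual $\kappa$-symmetry projection. By (R), the odd rows also annihilate these spinors. Exchanging $u$ and $v$ gives a complementary set of spinors, so the second line of (3.1) implies

$$
\Omega_{\alpha I\,\beta J\,\gamma L}=0\,. \tag{3.10}
$$

The two eigenspaces of $\Sigma$ are orthogonal with respect to $m$. We may thus arrange that $m={\rm diag}(s_I)$ and $\Sigma=t\,{\rm diag}(e_I)$, where the $s_I$ and $e_I$ are signs. Let $\xi_I$ be commuting spinors and set $n_I^a=\xi_I\gamma^a\xi_I$, with no sum on $I$. The D=10 Fierz identity states that $\gamma(n_I)\xi_I=0$, so each $n_I$ is null. Given (3.10), the purely fermionic component of $d\Omega=0$ becomes

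$$
\sum_{I<J}s_Is_J(e_I+e_J)\,n_I\cdot n_J=0\,. \tag{3.11}
$$

The polynomials $n_I\cdot n_J$ are linearly independent, so $e_I=-e_J$ whenever $I\neq J$. Hence either $N=16$, or $N=32$ and $\Sigma$ is traceless.

So far the relative chirality and the relative sign of the $s_I$ are free. Suppose now that (R) holds for three pairwise non-proportional charges. Equations (3.4) and (3.10) are linear in $\Omega=q^rH_r$, so they hold for all charges, with $\Sigma=q^r\Sigma_r$. Both sides of (3.8) are quadratic forms in $(q^1,q^2)$. They agree in three directions, so they agree identically. In the string frame this says that

$$
\Sigma_1^2=Y^2=1\,,\qquad \{\Sigma_1,Y\}=0\,,\qquad Y\equiv e^\phi(\Sigma_2-C_0\Sigma_1)\,. \tag{3.12}
$$

These two matrices do not commute, which is possible only if $N=32$ and the two spinors have the same chirality.

Choose a basis with $\Sigma_1=\sigma^3$ and $m={\rm diag}(s_1,s_2)$. Then $Y$ is off-diagonal, with entries $z$ and $1/z$, and the symmetry of $mY$ gives $z^2=s_1s_2$. Therefore $s_1=s_2$ and $z=\pm1$. We set $z=1$ by a choice of sign for $E^{\alpha2}$. The common chirality and the common sign of the $s_I$ can be fixed by reflections of the $E^a$, which leave the actions unchanged. In the string frame we then have

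$$
\Sigma_1=\sigma^3\,,\qquad \Sigma_2=C_0\,\sigma^3+e^{-\phi}\sigma^1\,. \tag{3.13}
$$

Returning to the Einstein frame, we have derived the manifestly covariant constraints

$$
\begin{aligned}
T_{\alpha I\,\beta J}{}^a&=-i\,\delta_{IJ}\gamma^a_{\alpha\beta}\,, &\qquad (H_r)_{\alpha I\,\beta J\,\gamma L}&=0\,,\\
(H_r)_{a\,\alpha I\,\beta J}&=-i\,(\Sigma_r)_{IJ}(\gamma_a)_{\alpha\beta}\,, &\qquad \{\Sigma_r,\Sigma_s\}&=2M_{rs}\,.
\end{aligned} \tag{3.14}
$$

## 4. The Field Equations

From here on we use the string frame, in which the torsion and $H=H_1$ obey

$$
T_{\alpha I\,\beta J}{}^a=-i\delta_{IJ}\gamma^a_{\alpha\beta}\,,\qquad H_{\alpha I\,\beta J\,\gamma L}=0\,,\qquad H_{a\,\alpha I\,\beta J}=-i\sigma^3_{IJ}(\gamma_a)_{\alpha\beta}\,. \tag{4.1}
$$

We shall rely on two known results.

(*a*) The Bianchi identities subject to (4.1) were solved in [5]; see eqs. (3.14) and (3.22) there. After a choice of Lorentz connection and a shift of $E^{\alpha I}$ by multiples of $E^a$, one has $T_{\alpha I\,b}{}^c=0$. The only non-zero torsion components with three spinor indices are

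$$
T_{\alpha I\,\beta I}{}^{\gamma I}=\delta^\gamma_\alpha\chi_{\beta I}+\delta^\gamma_\beta\chi_{\alpha I}-\gamma^a_{\alpha\beta}(\gamma_a\chi_I)^\gamma\,, \tag{4.2}
$$

and the spinor superfields $\chi_I$ satisfy

$$
\nabla_{\alpha I}\chi_{\beta I}+\nabla_{\beta I}\chi_{\alpha I}=i\gamma^a_{\alpha\beta}(X_a\pm K_a)\,. \tag{4.3}
$$

There is no sum on $I$, and the upper sign is for $I=1$. If $\chi_{\alpha I}=\nabla_{\alpha I}\phi$, $X_a=\nabla_a\phi$ and $K_a=0$, the solution is the on-shell superspace of standard IIB supergravity with dilaton $\phi$, in the form given in [18].

(*b*) An on-shell IIB superspace carries RR potentials $\hat C_0,\dots,\hat C_{10}$ for which the actions (2.3) are $\kappa$-symmetric [12–15]. With a suitable choice of overall sign, the 3-form in $\hat G=d\hat C-H\hat C$ has

$$
\hat G_{\alpha I\,\beta J\,\gamma L}=0\,,\qquad \hat G_{a\,\alpha I\,\beta J}=-ie^{-\phi}\sigma^1_{IJ}(\gamma_a)_{\alpha\beta}\,. \tag{4.4}
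$$

What we have in addition to (4.1) is a second closed 3-form. Consider any closed $\Omega$ such that

$$
\Omega_{\alpha I\,\beta J\,\gamma L}=0\,,\qquad \Omega_{a\,\alpha I\,\beta J}=-i(x\sigma^3+y\sigma^1)_{IJ}(\gamma_a)_{\alpha\beta}\,, \tag{4.5}
$$

with $x$ and $y$ scalar superfields. These conditions are unaffected by the shift in (*a*). With the indices $I$ suppressed, the dimension 1/2 part of $d\Omega=0$ is

$$
\nabla_{(\alpha}\Omega_{\beta\gamma)a}+T_{(\alpha\beta}{}^\delta\,\Omega_{|\delta|\gamma)a}+T_{(\alpha\beta}{}^b\,\Omega_{|b|\gamma)a}=0\,. \tag{4.6}
$$

We contract this with three copies of $(\xi_1,\xi_2)$, using the abbreviations

$$
\begin{aligned}
\nabla_I&=\xi_I^\alpha\nabla_{\alpha I}\,, &\qquad w_a&=\xi_1\gamma_a\xi_2\,,\\
\rho_I&=2\xi_I(\xi_I\chi_I)-\gamma(n_I)\chi_I\,, &\qquad h_{I\,ba}&=\xi_I^\gamma\,\Omega_{b\,\gamma I\,a}=-h_{I\,ab}\,.
\end{aligned} \tag{4.7}
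$$

Here $\rho_I$ is the contraction of (4.2). The Fierz identity gives $\xi_I\gamma_a\rho_I=0$ for each $I$, so the terms with undifferentiated $x$ drop out. We are left with

$$
\begin{aligned}
0={}&(n_1-n_2)_a(\nabla_1+\nabla_2)x+2w_a(\nabla_1+\nabla_2)y\\
&+y\,(\xi_2\gamma_a\rho_1+\xi_1\gamma_a\rho_2)+(n_1+n_2)^b(h_{1\,ba}+h_{2\,ba})\,.
\end{aligned} \tag{4.8}
$$

The parts of degrees $(2,1)$ and $(1,2)$ in $(\xi_1,\xi_2)$ are

$$
\begin{aligned}
0&=2w_a(\nabla_1y+y\,\xi_1\chi_1)+n_1^b\big(\eta_{ab}\nabla_2x-y\,\xi_2\gamma_a\gamma_b\chi_1+h_{2\,ba}\big)\,,\\
0&=2w_a(\nabla_2y+y\,\xi_2\chi_2)+n_2^b\big(-\eta_{ab}\nabla_1x-y\,\xi_1\gamma_a\gamma_b\chi_2+h_{1\,ba}\big)\,.
\end{aligned} \tag{4.9}
$$

These are polynomial identities, so they hold for complex spinors. As is customary in superspace cohomology [19], we take $\xi_1$ in the first of them to be a non-zero pure spinor, so that $n_1=0$. We can still choose $\xi_2$ with $w\neq0$, so $\nabla_1y+y\,\xi_1\chi_1$ vanishes. This expression is linear in $\xi_1$ and the pure spinors span, so it vanishes for all $\xi_1$.

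Since the vectors $n_1$ span, the second bracket must then vanish too, and its symmetric part determines $\nabla_2x$. Treating the other identity in the same way, we obtain

$$
\nabla_{\alpha I}\,y=-y\,\chi_{\alpha I}\,,\qquad \nabla_{\alpha1}x=-y\,\chi_{\alpha2}\,,\qquad \nabla_{\alpha2}x=y\,\chi_{\alpha1}\,. \tag{4.10}
$$

Next we apply $\{\nabla_{\alpha I},\nabla_{\beta I}\}=-T_{\alpha I\,\beta I}{}^C\nabla_C$ to $y$. The terms bilinear in $\chi_I$ vanish on both sides, because $\chi_I$ anticommutes. Using (4.3), we find $\nabla_ay=-y(X_a\pm K_a)$ for both signs, that is,

$$
\nabla_ay=-yX_a\,,\qquad yK_a=0\,. \tag{4.11}
$$

By (3.13), the form $\Omega=H_2$ satisfies (4.5) with $x=C_0$ and $y=e^{-\phi}$. Consequently

$$
\chi_{\alpha I}=\nabla_{\alpha I}\phi\,,\qquad X_a=\nabla_a\phi\,,\qquad K_a=0\,. \tag{4.12}
$$

According to (*a*), the geometry is that of standard IIB supergravity, and its dilaton is the superfield $\phi$ that appears in the action. Note that (4.10) also gives $(\nabla_{\alpha1}+i\nabla_{\alpha2})\tau=0$, which is the chirality constraint on the scalars in [2].

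We must still identify $C_0$ and $C_2$ with the RR potentials of this geometry. For this we recall a standard fact [19]: *a closed form $\Delta$ of degree at least two vanishes if all its components with two or more spinor indices vanish.* Indeed, the part of $d\Delta=0$ with three spinor indices is

$$
(n_1+n_2)^a\big(\xi_1^\gamma\Delta_{a\,\gamma1\,b\cdots}+\xi_2^\gamma\Delta_{a\,\gamma2\,b\cdots}\big)=0\,. \tag{4.13}
$$

Its terms of degrees $(2,1)$ and $(1,2)$ set the components with one spinor index to zero. The part of $d\Delta=0$ with two spinor indices then reads $(n_1+n_2)^a\Delta_{ab\cdots}=0$, which removes the rest.

Now $d\hat C_2=\hat G_3+\hat C_0H$ is closed, and by (4.4) it satisfies (4.5) with $x=\hat C_0$ and $y=e^{-\phi}$. Equation (4.10) shows that all spinor derivatives of $C_0-\hat C_0$ vanish. Taking an anticommutator, we see that this difference is a constant. We remove it by adding a constant multiple of $e^B$ to $\hat C$, which does not change $\hat G$. The closed form $dC_2-d\hat C_2$ then has no components with two or more spinor indices, so it vanishes. Thus

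$$
G_1=\hat G_1\,,\qquad G_3=\hat G_3\,. \tag{4.14}
$$

We have now shown that each of the following statements about a non-degenerate background implies the next:

1. The covariant action (2.1) is $\kappa$-symmetric.
2. The strings of three pairwise non-proportional charges are $\kappa$-symmetric.
3. $N=32$, and the constraints (3.14) hold in a suitable frame.
4. $E^a$, $B_r$ and $M^{rs}$ are the fields of an on-shell superspace of standard IIB supergravity.

That the last implies the first is the result of [10]. All four are therefore equivalent.

## 5. The D-branes

We shall show by induction on odd $p$ that (R) for the D-$p$-brane implies statement 4 above, together with $G_n=\hat G_n$ for all $n\le p+2$. For $p=1$ this follows from (2.9), because sections 3 and 4 used only (R) for three charges.

Let $p\geq3$. A D-brane with magnetic flux carries the charges of lower branes [20], and we use an algebraic version of this fact. Take any allowed configuration of a D-$(p-2)$-brane, with field strength $\mathcal F'$, and extend it by

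$$
E_i{}^A=\epsilon\,V_i{}^A\quad(i=p-1,\,p)\,,\qquad \mathcal F=\mathcal F'+d\sigma^{p-1}\wedge d\sigma^p\,. \tag{5.1}
$$

If all the bosonic tangent vectors are independent, this is an allowed configuration for small $\epsilon\neq0$. The matrix $g_{ij}+\mathcal F_{ij}$ remains invertible at $\epsilon=0$, so $W$ is smooth there.

The variation of $g_{ij}+\mathcal F_{ij}$ is bilinear in $E_i{}^A$ and $E_j{}^B$. At $\epsilon=0$ it therefore has no components along the last two directions. Neither has the pullback of $i_\zeta G$, so in $[i_\zeta G\,e^{\mathcal F}]$ these two directions must be supplied by the flux. Hence $\delta\mathcal L_p$ reduces exactly to $\delta\mathcal L_{p-2}$, and the D-$(p-2)$-brane inherits (R).

By induction the background is on shell, and $G_n=\hat G_n$ for $n\le p$. The Bianchi identity expresses $dG_{p+2}$ in terms of $HG_p$, so the difference

$$
\Delta=G_{p+2}-\hat G_{p+2} \tag{5.2}
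$$

is closed. We must show that it vanishes. This is not immediate, because a change of Wess–Zumino term might be compensated by a change of projector.

We now collapse the brane all the way to a string. Let $E_0{}^a$ and $E_1{}^a$ span a timelike plane, take $f$ as in (2.8), and set

$$
\begin{aligned}
E_i{}^A&=\epsilon\,V_i{}^A\qquad(i=2,\dots,p)\,,\\
\mathcal F&=f\,d\sigma^0\wedge d\sigma^1+d\sigma^2\wedge d\sigma^3+\dots+d\sigma^{p-1}\wedge d\sigma^p\,,
\end{aligned} \tag{5.3}
$$

again with independent bosonic tangent vectors. Label the rows of $W$ by monomials in $E_0{}^\alpha$, $E_1{}^\alpha$ and the $V_i{}^\alpha$. Let $\hat W$ be the corresponding matrix for the potentials $\hat C$. Then

$$
W(\epsilon)=\hat W(\epsilon)+\epsilon^{p-1}D\,, \tag{5.4}
$$

where $D$ is the coefficient matrix of $i_\zeta\Delta$ evaluated on $(E_0,E_1,V_2,\dots,V_p)$. It is independent of both $\epsilon$ and $f$.

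Both $W$ and $\hat W$ satisfy (R), the latter by (*b*). At $\epsilon=0$ both reduce to the matrix of the string of charge $(q,1)$, and every row that involves some $V_i{}^\alpha$ vanishes. By (3.7) we can pick sixteen even rows with an invertible minor at $\epsilon=0$, and this minor stays invertible for small $\epsilon$.

Let $\zeta$ be in the kernel (3.9) of this string. Keep fixed its sixteen components outside the chosen minor, and solve the chosen rows of $W(\epsilon)$ for the other sixteen. Call the result $\zeta(\epsilon)$, and define $\hat\zeta(\epsilon)$ in the same way from $\hat W(\epsilon)$. By (R) and (5.4),

$$
W(\epsilon)\zeta(\epsilon)=0=\hat W(\epsilon)\hat\zeta(\epsilon)\,,\qquad \zeta(\epsilon)-\hat\zeta(\epsilon)=O(\epsilon^{p-1})\,. \tag{5.5}
$$

Subtracting the first two equations gives

$$
\hat W(\epsilon)\big(\zeta(\epsilon)-\hat\zeta(\epsilon)\big)+\epsilon^{p-1}D\,\zeta(\epsilon)=0\,. \tag{5.6}
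$$

In any row that involves $V_p{}^\alpha$, the first term is $O(\epsilon^p)$. These rows of $D$ therefore annihilate $\zeta$.

Finally we vary $q$. The matrix $\Sigma=(q+C_0)\sigma^3+e^{-\phi}\sigma^1$ has different positive eigenlines, and different negative eigenlines, for any two values of $q$. The two corresponding kernels (3.9) thus span all 32 spinor directions. Since $D$ does not depend on $q$, its rows involving $V_p{}^\alpha$ vanish.

In other words, $\Delta$ vanishes when evaluated on two arbitrary spinor directions and on $E_0,E_1,V_2,\dots,V_{p-1}$. The latter have arbitrary fermionic parts, and bosonic parts ranging over an open set. By multilinearity, all components of $\Delta$ with two or more spinor indices vanish. As $\Delta$ is closed, it is zero.

This completes the induction. Together with (*b*), it proves assertion (*ii*) of the introduction.

## 6. Discussion

The equation $yK_a=0$ isolates the difference between generalized and standard IIB supergravity. Suppose that a superspace obeying (4.1) admits another $\kappa$-symmetric string (2.4). By section 3 its 3-form satisfies (4.5), with $t^2=x^2+y^2$. If $y$ is invertible, section 4 shows that the background is a standard one with $\tau=x+i|y|$, and that the second string is its $(0,1)$ string. If instead $K^a$ has non-zero body, then $y=0$. In that case (4.10) makes $x$ constant and the vanishing lemma of section 4 gives $\Omega=xH$, so the second string is a multiple of the first, up to orientation.

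In particular, the superspace of the $\eta$-deformed $AdS_5\times S^5$ string considered in [6] has $K^a\ne0$. It therefore admits no $\kappa$-symmetric action of the form (2.1) or (2.3), whatever one chooses for the dilaton and the RR potentials. The modified RR Bianchi identities of [5,6] suggest this conclusion, and our argument shows that no other choice of forms can evade it. We have not excluded actions that depend explicitly on $K^a$, or that are invariant only for special embeddings.

Although two independent strings put a IIB geometry on shell, they do not determine the whole action (2.1). Start from an on-shell background and change the phase of $\tau$, keeping the 2-forms and the string-frame $E^a$ fixed. The $(1,0)$ and $(0,1)$ actions are unchanged, but the constraint on $\{\Sigma_1,\Sigma_2\}$ now fails. This is why three charges are needed in (*i*).

The field content of (2.1) is also maximal. Allow $n\geq2$ worldsheet gauge fields and any positive matrix $M^{rs}$. Equation (2.7) is unchanged, so $q\mapsto q^r\Sigma_r$ is a linear map into the real symmetric traceless $2\times2$ matrices, and it is injective by (3.8). Hence $n=2$. A rescaling of $E^a$ and $\lambda$ then sets $\det M=1$, so the coset $Sl(2;\mathbb R)/SO(2)$ need not have been assumed.

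We have not treated the IIA D-branes. Their collapse ends on the D-0-brane rather than on a family of strings, so the first step of the induction would have to be replaced, and the Romans mass included. It would also be interesting to classify the superspaces that obey the torsion constraint in (3.14) but admit no $\kappa$-symmetric string at all, if any exist.
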